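# The Computational Power of Population Protocols on Almost All Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider population protocols, in which $n$ anonymous finite-state agents interact along the edges of a graph. On the complete graph they stably compute exactly the semilinear predicates. We prove that on almost all graphs they stably compute exactly the properties decidable in nondeterministic space $O(n)$, which is the most that their total memory permits. This holds for the random graph $G(n,p)$ from just above the connectivity threshold up to $p=1-n^{-1/\log^{(k)}n}$, for any fixed iterated logarithm. It fails for $p=1-n^{-\alpha}$ with $0<\alpha<2$.

We also determine the worst case for graphs of unbounded degree. On the family of all connected graphs of maximum degree $\Delta\le n^{1/\log^{(k)}n}$, the stably computable predicates are exactly those in $\mathbf{NSPACE}(n\log\Delta/\Delta)$. On all of these families one-way immediate transmission is as powerful as two-way interaction, although it is strictly weaker on the complete graph.

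## 1 Introduction

A population protocol [3] is a system of anonymous finite-state agents that must converge to a common output. A fair adversary chooses which pairs interact, from among the edges of an interaction graph. Angluin, Aspnes, Eisenstat and Ruppert [4] determined the power of the model on the complete graph: the stably computable predicates are the semilinear ones. Thus the agents can add and compare counts but cannot multiply them. That paper closes by asking what can be computed on other graphs, and in particular what one-way protocols can compute there.

The known answers concern graphs of bounded degree [2] and specially structured families [7]. A typical graph is of neither kind. In a uniformly random graph each agent has about $n/2$ neighbors, far too many to tell apart, and any two linear-size sets of agents are densely connected. One might expect such a graph to behave like the complete graph.

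### 1.1 Almost All Graphs Support Linear Space

We show that it lies at the opposite extreme. On almost all graphs, a fixed protocol can simulate a nondeterministic Turing machine that has $O(n)$ bits of memory and reads the entire interaction graph. The agents can therefore decide whether $n$ is prime, whether one count is the product of two others, and whether their graph is Hamiltonian or 3-colorable. They do so with no error, no leader, no identifiers and no knowledge of $n$. It is enough to delete a random $n^{-1/\log\log n}$ fraction of the edges of the complete graph.

The obstacle is that agents cannot detect absence: they never learn that no agent is in some state, or that two agents are not adjacent. We show that a very short induced path, together with one further small induced subgraph, lets the population certify its exact numbers of agents and edges. Once these numbers are known, both kinds of absence can be verified by counting what is present.

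### 1.2 One-way Communication

In the immediate transmission model the sender learns nothing about the receiver. On the complete graph this model cannot even compare two counts [4]. On every family covered by our general theorem, it computes exactly the same properties as the two-way model. The collapse does not extend to immediate observation.

## 2 Related Work

Semilinear predicates are stably computable on every connected graph [3]. Angluin et al. [2] organize any bounded-degree graph into a linear memory, using colorings that distinguish the neighbors of each agent. Bournez and Lefèvre [7] show that strings give $\mathbf{NSPACE}(n)$, and construct a strict hierarchy of families between strings and cliques. Blondin et al. [6] obtain $\mathbf{NSPACE}(n)$ for ordered agents with a successor test, even under immediate observation. Czerner et al. [9] characterize automata that inspect their whole neighborhood at once, on arbitrary and on bounded-degree graphs. A separate line of work studies running times on graphs; see [1]. To our knowledge, no characterization was known for random graphs, or for all graphs obeying a growing degree bound.

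Several of our tools have precedents.

- Restarting when two leaders meet, and guessing a structure that is discarded if found faulty, are standard [2, 3, 9]. Our certificate schemes resemble the pairs of semi-deciders in [6].
- Verifying absence from a known count is the idea of Immerman and Szelepcsényi [11]. Czerner, Fischer and Guttenberg [8] use a stored population size in this way for agents with growing memory.
- Building large reliable counters from small ones goes back to Lipton [12].
- Naming vertices by neighbor counts is familiar from graph canonization [5].

## 3 Definitions of Models

Logarithms are to base 2, with $\log^{(1)}n=\log n$ and $\log^{(k+1)}n=\log\max(2,\log^{(k)}n)$. An **interaction graph** $G=(V,E)$ is simple, undirected and connected, with $n\ge2$ vertices. We write $N(v)$ for the neighborhood of $v$, $G[W]$ for an induced subgraph, and $\triangle$ for symmetric difference. "With high probability" means with probability tending to 1.

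A **two-way** protocol has a finite state set $Q$, a finite input alphabet $\Sigma$, an initial state map $\Sigma\to Q$, an output map $Q\to\{0,1\}$, and a transition function $\delta:Q^2\to Q^2$. An input is a labeling $x:V\to\Sigma$, and a configuration is a map $V\to Q$. A step applies $\delta$ to an ordered pair of adjacent agents, called the sender and the receiver. The protocol is an **immediate transmission** protocol if $\delta(a,a')=(\delta_1(a),\delta_2(a,a'))$. It is an **immediate observation** protocol if, in addition, $\delta_1$ is the identity.

As in [4], an infinite execution is **fair** if every configuration that remains reachable forever occurs infinitely often. A configuration is **output stable** with output $b$ if all agents have output $b$ in every configuration reachable from it.

A **property** is an isomorphism-invariant Boolean function $\varphi(G,x)$. A **predicate** is a property that depends only on the counts of the input symbols. A protocol **stably computes** $\varphi$ on a family $\mathcal G$ if, for every $G\in\mathcal G$ and every $x$, all fair executions reach an output stable configuration with output $\varphi(G,x)$. Since there are finitely many configurations on $G$, it is equivalent to require that such a configuration be reachable from every reachable configuration.

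A property is in $\mathbf{NSPACE}(f)$ if it is accepted by a nondeterministic Turing machine with $O(f(n))$ work space, where $n$ is the number of agents. The read-only input is the adjacency matrix and the labeling; for a predicate it is the list of counts. For $f\ge\log n$ this class is closed under complement [11].

## 4 Summary of Characterizations

In the following two theorems, "stably computable" may refer to either the two-way model or the immediate transmission model.

**Theorem 1.** *For every $k\ge1$ there is a family $\mathcal R_k$ of graphs such that:*

*(a) if $\eta>0$ is fixed and*
$$(1+\eta)\frac{\ln n}{n}\le p\le 1-n^{-1/\log^{(k)}n},$$
*then $G(n,p)\in\mathcal R_k$ with high probability;*

*(b) a property is stably computable on $\mathcal R_k$ if and only if it agrees on $\mathcal R_k$ with a property in $\mathbf{NSPACE}(n)$.*

The upper bound in (b) holds for every family of graphs.

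Let $\mathcal D_\Delta$ be the family of all connected graphs with maximum degree at most $\Delta(n)$. Let $\mathcal P_\ell$ be the family of all connected graphs that have an induced path with at least $\ell(n)$ vertices.

**Theorem 2.** *Let $\Delta(n)\ge2$ and $\ell(n)\le n$ be integer functions computable in space $O(\log n)$.*

*(a) If $\Delta(n)\le n^{1/\log^{(k)}n}$ for some $k$ and all large $n$, the predicates stably computable on $\mathcal D_\Delta$ are exactly those in $\mathbf{NSPACE}(n\log\Delta/\Delta)$.*

*(b) If $\ell(n)\ge\varepsilon\log n$ for some $\varepsilon>0$, the predicates stably computable on $\mathcal P_\ell$ are exactly those in $\mathbf{NSPACE}(\ell)$.*

| Interaction graphs | Two-way | Immediate transmission |
|---|---|---|
| Complete [4] | semilinear | a proper subclass |
| $G(n,p)$ as in Theorem 1 | $\mathbf{NSPACE}(n)$ | the same |
| $\mathcal D_\Delta$ | $\mathbf{NSPACE}(n\log\Delta/\Delta)$ | the same |
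| $\mathcal P_\ell$ | $\mathbf{NSPACE}(\ell)$ | the same |

## 5 The General Theorem: Statement and Outline

### 5.1 Programs

A **positive program** is a nondeterministic program with finite control that runs on a labeled graph, which need not be connected. It has finitely many vertex variables and finitely many variables for sets of vertices. Some of the sets are read-only **parameters**, and the others are **work sets**.

The program may branch nondeterministically, assign an arbitrary vertex to a variable, insert a vertex into a work set or delete one from it, and **assume** any of
$$u=v,\qquad u\ne v,\qquad u\in X,\qquad u\notin X,\qquad x(u)=\sigma,\qquad uv\in E.$$
A false assumption blocks the run. The program **accepts** if some run finishes.

Every program begins by choosing all its vertex variables and making arbitrary changes to its work sets. Acceptance therefore does not depend on their initial contents. Subroutines do the same with their private variables.

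A **counting program** has three further abilities. It may assume $uv\notin E$. It may use loops that visit each vertex exactly once, in an arbitrary order. It also has a Turing work tape of $O(\log n)$ bits. Such a program can test a set for emptiness, compute its size, and find distances and components by breadth-first search.

A **certificate scheme** for $\varphi$ on $\mathcal G$ is a triple of programs $(A_0,A_1,R)$ with common parameters. Call a value of the parameters **unrefuted** if $R$ does not accept it. We require, for every $G\in\mathcal G$ and every $x$, with $b=\varphi(G,x)$, that

1. $A_b$ accepts some unrefuted value, and
2. $A_{1-b}$ accepts no unrefuted value.

In particular, programs accepting $\neg\varphi$ and $\varphi$ form a scheme, with an $R$ that never accepts.

### 5.2 Calibrated Families

A **ruler of length $s$** is a vertex set $W$ such that $G[W]$ is one of the following:

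- a path with $s$ vertices;
- the complement of such a path;
- a graph with $s$ components, of sizes $1,2,\ldots,s$.

A ruler of length $s$ has at most $s^2$ vertices and contains rulers of all smaller lengths.

A family is **calibrated** if there are constants $k\ge1$ and $0<\varepsilon\le1$ such that each member has an induced path with at least $\varepsilon\log^{(k)}n$ vertices and a ruler of length at least $\varepsilon\log n$. It suffices to check this for large $n$, since we may decrease $\varepsilon$ and a single vertex is both a path and a ruler.

**Theorem 3.** *For a property $\varphi$ and a calibrated family $\mathcal G$, the following are equivalent.*

1. *$\varphi$ is stably computable on $\mathcal G$ by a two-way protocol.*
2. *$\varphi$ has a certificate scheme of counting programs on $\mathcal G$.*
3. *$\varphi$ has a certificate scheme of positive programs on $\mathcal G$.*
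4. *$\varphi$ is stably computable on $\mathcal G$ by an immediate transmission protocol.*

Section 6 turns positive schemes into protocols. Section 7 shows that a tape of $s$ cells lets positive programs simulate counting programs on a subgraph with $2^{O(s)}$ vertices. Applied to a ruler, this produces an exponentially longer tape, and after $k$ stages we can count the whole graph. Section 8 shows how counting programs can use the whole graph as memory.

## 6 Protocols

**Lemma 4.** *If $\varphi$ has a certificate scheme of positive programs on any family $\mathcal G$, then an immediate transmission protocol stably computes $\varphi$ on $\mathcal G$.*

*Proof.* We first reduce the problem to the design of a single moving automaton.

**Walkers.** Give each vertex a register of constant size. A **walker** is a nondeterministic finite automaton that, in each step, is moved to an arbitrary neighbor of its current vertex. There it reads the label and register, and takes one of at most $K$ transitions, updating its own state and the register.

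To implement a walker, let each agent hold its label, its register, a selector in $\mathbb Z_K$, and possibly a token carrying a state of the walker. Initially every agent holds a token. The rules are as follows.

- A sender without a token advances its own selector, and the receiver does nothing.
- A sender with a token gives it up. A receiver without a token takes it and performs the walker transition named by the receiver's selector.
- If both hold tokens, the sender gives its token up, and the receiver resets its own token to the walker's start state.

This is an immediate transmission protocol. Some token always exists, and since $G$ is connected, the number of tokens can always be reduced to one. At the last merge the survivor is in the start state.

From then on, every interaction either changes only a selector or performs a step of the walker. Every possible walker step can be realized, because the receiver can first adjust its selector. It therefore suffices to design a walker that works from arbitrary register contents.

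**The walker for a scheme.** We may assume that $A_0,A_1,R$ use the same vertex variables. A register holds an output bit, one bit for each set variable, and one **pebble** bit for each vertex variable. The walker carries an output bit and copies it to every vertex it visits.

To assign a vertex variable, the walker wanders to a copy of its pebble, picks it up, wanders again, and puts it down. If it meets another copy while carrying the pebble, it restarts. To assume $uv\in E$, it goes to pebble $u$, takes exactly one step, and checks for pebble $v$. Every other instruction is performed at the vertex holding the relevant pebble. After a failed check the simulation is blocked and the walker merely wanders. If each pebble has exactly one copy, the simulation is faithful.

From the start state the walker goes through three phases.

1. *Guess.* Choose $b$, and wander while rewriting set bits and pebble bits arbitrarily.
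2. *Verify.* Simulate $A_b$. A restart is allowed at any time. If the simulation finishes, adopt output $b$ and enter phase 3.
3. *Audit.* Simulate $R$ repeatedly. Whenever no pebble is being carried, the current simulation may be abandoned and a new one begun. Restart only if $R$ finishes or a duplicate pebble is met.

In phases 2 and 3 the parameters do not change. Neither does the number of copies of each pebble, counting a carried copy. If phase 3 is reached, each of these numbers is positive, because $A_b$ began by moving every pebble.

**Correctness.** Call a configuration *good* if the walker is in phase 3, every pebble is unique, and the parameters are unrefuted. Then $A_b$ was simulated faithfully, so $b=\varphi(G,x)$ by requirement 2. No restart is possible from a good configuration. Once the walker has visited every vertex, the configuration is output stable and correct.

By requirement 1, a good configuration is reachable from phase 1, whatever the registers hold. From phase 2 the walker can restart. In a phase 3 configuration that is not good, it can begin a new simulation of $R$ and then either find a duplicate pebble or follow a finishing run; again it restarts. Hence a correct output stable configuration is always reachable. ∎

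The same protocol works in the delayed and queued transmission models of [4], if a message may be delivered to any neighbor of its sender. Tokens become messages, and an agent without a token sends a null message. A correct stable configuration with no message in transit is always reachable. There are finitely many of these, so every fair execution reaches one. Messages in transit are additional memory, so we claim only the positive halves of our theorems for these two models.

## 7 Proof of the General Theorem: Details

### 7.1 Certifiable Conditions and Tapes

A condition $\Gamma$ on a labeled graph and some parameters is **certifiable** if there are positive programs $P,R$ such that $\Gamma$ holds exactly when $P$ accepts and $R$ does not.

Conditions can be stacked. Suppose $(P,R)$ certifies $\Gamma$, and $(P',R')$ certifies $\Gamma'$ in all cases where $\Gamma$ holds. Then $\Gamma\wedge\Gamma'$ is certified by "run $P$ and then $P'$" together with "run $R$ or $R'$". The behavior of $P'$ and $R'$ when $\Gamma$ fails is irrelevant.

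We say that $\Gamma$ **provides a tape** if there are positive subroutines $\mathit{first}$, $\mathit{last}$ and $\mathit{next}$ with the following property. Whenever $\Gamma$ holds, there are distinct vertices $t_1,\ldots,t_s$, the **cells**, such that:

- $\mathit{first}(u)$ can finish exactly when $u=t_1$;
- $\mathit{last}(u)$ can finish exactly when $u=t_s$;
- $\mathit{next}(t_i,v)$ can finish exactly when $i<s$ and $v=t_{i+1}$.

A positive program can then simulate a Turing tape of $O(s)$ bits. Work sets serve as tracks and are initialized by a sweep. Vertex variables serve as heads. To move left, the program sweeps from $t_1$ to find the predecessor.

**Lemma 5.** *There is a certifiable condition that provides a tape and that can be satisfied, with $s$ cells, in any graph having an induced path with $s$ vertices.*

*Proof.* The parameters are $F,L,T_0,T_1,T_2$. Call $v$ a *successor* of $u$ if $uv\in E$, $u\in T_i$ and $v\in T_{i+1\bmod3}$ for some $i$. The condition requires that $|F|,|L|\le1$, that no vertex have two successors, that no vertex of $L$ have a successor, and that some walk along successors lead from $F$ to $L$.

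A positive program can verify the last requirement, and another can find a violation of any of the rest. When the condition holds, the walk is unique and repeats no vertex, so its vertices form a tape. An induced path satisfies the condition when its ends are marked and its vertices are numbered modulo 3. ∎

### 7.2 Taking a Census

**Lemma 6.** *Let $\Gamma$ be a certifiable condition that provides a tape, let $\kappa$ be a positive integer, and let $W$ be a new parameter or the whole set $V$. There is a certifiable condition $\Gamma'$, with further parameters, such that:*

*(a) if $\Gamma$ holds with $s$ cells and $1\le|W|\le2^{\kappa s}$, then $\Gamma'$ holds for some value of the further parameters;*

*(b) for every counting program there is a positive program that simulates it on $G[W]$ whenever $\Gamma'$ holds.*

*Proof.* Restricted to the cells, the further parameters spell two numbers $m_1,m_2$ of $(2\kappa+1)s$ bits each. Let $\Gamma'$ state that $\Gamma$ holds, that $m_1=|W|\ge1$, and that $m_2$ is the number of ordered pairs of adjacent vertices in $W$. Part (a) is immediate.

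*Counting vertices.* Given a number $m$ on the tape, repeat the following $m$ times: choose $u\in W$, assume $u\notin Y$, and insert $u$ into the work set $Y$. A completed run chooses $m$ distinct vertices, whatever $Y$ contained. A completed run exists if $|W|\ge m$, since $Y$ may first be emptied. So $|W|\ge m$ can be verified by a positive program. Taking $m=m_1$ for verification and $m=m_1+1$ for refutation certifies $m_1=|W|$.

*Loops.* If $m_1=|W|$, every completed run of this procedure with $m=m_1$ visits each vertex of $W$ exactly once. This implements loops over $W$. Nested loops use separate work sets and counters.

*Counting edges.* Loop over all $(u,v)\in W^2$. For each pair, either do nothing, or assume $uv\in E$ and increment a counter. The attainable totals are the integers from 0 to the true number of adjacent pairs. Verifying a total of $m_2$, and refuting on a total of $m_2+1$, certifies the value of $m_2$. By stacking, $\Gamma'$ is certifiable.

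*Missing edges.* To assume $ab\notin E$, run the edge count while skipping the pair $(a,b)$, and require the total $m_2$. Under $\Gamma'$, this is possible exactly when $ab\notin E$.

Finally, $\Gamma'$ implies $\log|W|\le(2\kappa+1)s$, so the counting program's work tape fits on a constant number of tracks. Restricting all its choices of vertices to $W$ completes the simulation. ∎

### 7.3 Extending the Tape

**Lemma 7.** *In the setting of Lemma 6 there is a certifiable condition $\Gamma''$ that provides a tape and has the following property. If $\Gamma$ holds with $s$ cells and $W$ is a ruler of length $s'$ with $|W|\le2^{\kappa s}$, then the further parameters can be chosen so that $\Gamma''$ holds with $s'$ cells.*

*Proof.* Add parameters $S,Z,F'$, read as subsets of $W$. Let $H$ be $G[W]$ if $F'$ is empty, and its complement otherwise. The *key* of $v\in W$ is the pair consisting of the size of its component in $H$ and its distance in $H$ from $Z$, which may be infinite.

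Let $\Gamma''$ state that $\Gamma'$ holds, that $S$ is nonempty, and that the vertices of $S$ have distinct keys. A counting program on $G[W]$ can compute keys. It can therefore check this requirement, and implement $\mathit{first}$, $\mathit{last}$ and $\mathit{next}$ for $S$ ordered by key. By Lemma 6, positive programs can do the same.

If the ruler is a path or the complement of a path, choose $F'$ so that $H$ is a path, let $Z$ consist of one end, and take $S=W$. Otherwise let $H=G[W]$, and let $S$ contain one vertex of each component. ∎

### 7.4 Proof of Theorem 3

Lemma 4 gives (3)⇒(4), and (4)⇒(1) is trivial.

For (1)⇒(2), let the parameters encode a configuration $c$ of the protocol. The program $A_b$ checks that all agents have output $b$ in $c$, and guesses an execution from the initial configuration to $c$. The program $R$ guesses an execution from $c$ in which some agent changes its output. The unrefuted values accepted by $A_b$ are exactly the reachable output stable configurations with output $b$.

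For (2)⇒(3), let $k,\varepsilon$ be the constants of the family. Put
$$\kappa=\lceil4/\varepsilon\rceil,\qquad s_i=\lceil\varepsilon\log^{(k+1-i)}n\rceil\quad(1\le i\le k).$$
Each graph in the family has an induced path with $s_1$ vertices and rulers of lengths $s_2,\ldots,s_k$. For $i<k$, writing $y=\log^{(k-i)}n$, we have $s_{i+1}\le2y$ and $y\le2^{s_i/\varepsilon}$. Hence $s_{i+1}^2\le2^{\kappa s_i}$. Also $n\le2^{\kappa s_k}$.

Apply Lemma 5, then Lemma 7 a total of $k-1$ times, and finally Lemma 6 with $W=V$. We obtain a condition $\Gamma^*$, certified by some $(P^*,R^*)$, that is satisfiable on every graph in the family. Under $\Gamma^*$, positive programs simulate counting programs on all of $G$.

Given a counting scheme $(A_0,A_1,R)$, let $A_b'$ run $P^*$ and then simulate $A_b$. Let $R'$ either run $R^*$ or simulate $R$. If $A_b'$ accepts and $R'$ does not, then $\Gamma^*$ holds and the simulations are faithful, so $b=\varphi(G,x)$. Conversely, parameters satisfying $\Gamma^*$, together with those given by requirement 1 for the counting scheme, satisfy requirement 1 for the new scheme. ∎

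## 8 Ordering the Agents

Fix a root $r$ and sets $X_1,\ldots,X_C$. The **name** of $v$ is the vector
$$\big(|N(v)\cap X_1|,\ldots,|N(v)\cap X_C|\big).$$
The **signature** of $v$ is the lexicographically least sequence of names along a shortest path from $r$ to $v$, including both ends. Vertices with equal signatures form a **class**. We order the classes by the length of the signature and then lexicographically.

A counting program can compare signatures, although it cannot store them. To generate the signature of a vertex $v$ at distance $j$ from $r$, start with $U_0=\{r\}$. Among the neighbors of $U_i$ that are at distance $j-i-1$ from $v$, let $U_{i+1}$ consist of those with the least name. The common names of $U_0,U_1,\ldots,U_j$ spell the signature, and only the current set need be kept. Running this for two vertices in parallel compares them.

We shall choose the $X_i$ independently and uniformly at random. Suppose that $d\ge1$ vertices of $N(u)\triangle N(v)$ have their memberships still undetermined. Each coordinate of the difference of the names of $u$ and $v$ is then a shifted binomial variable with $d$ trials. Therefore
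$$\Pr[u\text{ and }v\text{ have the same name}]\le\left(2^{-d}\binom d{\lfloor d/2\rfloor}\right)^{C}\le d^{-C/2}.\tag{1}$$

### 8.1 Separated Graphs

A graph with maximum degree $\Delta$ is **$\gamma$-separated** if $|N(u)\triangle N(v)|\ge\Delta^\gamma$ for all distinct $u,v$.

**Lemma 8.** *If $G$ is connected and $\gamma$-separated, and $C=\lceil14/\gamma\rceil$, then some choice of $X_1,\ldots,X_C$ makes all signatures distinct.*

*Proof.* We may assume $\Delta\ge2$. For each pair of vertices with a common neighbor, consider the event that their names agree. By (1), it has probability at most $\Delta^{-7}$.

This event depends on the memberships of at most $2\Delta$ vertices, and each vertex affects at most $\Delta^3$ events. So it is mutually independent of all but at most $2\Delta^4$ others. Since $4\cdot\Delta^{-7}\cdot2\Delta^4\le1$, the Lovász Local Lemma [14] gives a choice that avoids all the events.

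For this choice, the neighbors of each vertex have distinct names. A sequence of names thus determines at most one walk from $r$. ∎

### 8.2 Arbitrary Graphs

**Lemma 9.** *If $G$ is connected with maximum degree at most $\Delta$, then some choice of $X_1,\ldots,X_4$ gives classes $B$ with*
$$\sum_B\lfloor\log(|B|+1)\rfloor\ge\frac{n\log\Delta}{24\Delta}.$$

*Proof.* Let $L_j$ be the set of vertices at distance $j$ from $r$. Call two vertices of $L_j$ *cousins* if their signatures agree except possibly in the last name. Let $\Phi_j$ be the number of ordered pairs of cousins in $L_j$, including equal pairs. Thus $\Phi_0=1$ and $\sum_B|B|^2\le\sum_j\Phi_j$.

For $w\in L_{j+1}$, let $\pi(w)$ be a neighbor in $L_j$ with least signature. If $w,w'$ are cousins, then $u=\pi(w)$ and $u'=\pi(w')$ are cousins with the same name. At most $2\Delta|L_{j+1}|$ pairs $(w,w')$ have $w'\in N(u)$ or $w\in N(u')$.

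Every other pair has $w\in N(u)\setminus N(u')$ and $w'\in N(u')\setminus N(u)$. A given $(u,u')$ accounts for at most $d^2/4$ such pairs, where $d=|(N(u)\triangle N(u'))\cap L_{j+1}|$.

Condition on the memberships of the vertices in $L_0,\ldots,L_j$. This determines which pairs in $L_j$ are cousins. By (1), cousins with $d\ge1$ have the same name with conditional probability at most $d^{-2}$. Hence
$$\mathbb E\,\Phi_{j+1}\le2\Delta|L_{j+1}|+\tfrac14\,\mathbb E\,\Phi_j.$$
Summing over $j$ gives $\mathbb E\sum_j\Phi_j\le3\Delta n$. Fix a choice with $\sum_B|B|^2\le3\Delta n$.

At least $n/2$ vertices lie in classes of size at most $6\Delta$. For such a class, concavity gives
$$\lfloor\log(|B|+1)\rfloor\ge\tfrac12\log(|B|+1)\ge\frac{|B|\log(6\Delta+1)}{12\Delta}.$$
Summing over these classes proves the lemma. ∎

## 9 Proofs of the Characterizations

All our upper bounds come from the following standard observation.

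**Lemma 10.** *Suppose that the configurations on a graph can be described in $O(f(n))$ bits, where $f\ge\log n$. Suppose also that the initial configuration, the steps and the outputs can be computed on descriptions within that space. Then the statement "an output stable configuration with output 1 is reachable" is decidable in $\mathbf{NSPACE}(f)$.*

*Proof.* Guess an execution to some configuration. To show that this configuration is not output stable with output 1, it suffices to guess a further execution ending with some agent having output 0. By closure under complement, stability can be verified in the same space. ∎

### 9.1 Random Graphs

Let $\mathcal R_k$ consist of the connected $\frac14$-separated graphs that have an induced path with at least $\frac14\log^{(k)}n$ vertices and a ruler of length at least $\frac14\log n$.

**Lemma 11.** *For $p$ as in Theorem 1, $G(n,p)\in\mathcal R_k$ with high probability.*

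*Proof.* Put $q=1-p$. The graph is connected with high probability because $p\ge(1+\eta)\ln n/n$ [15].

*Paths and rulers.* Start at a vertex $v_1$. At step $i$, expose the pairs between $v_i$ and those vertices other than $v_1$ that have no neighbor among $v_1,\ldots,v_{i-1}$. Let $v_{i+1}$ be any neighbor found. The resulting path is induced.

We may generate the exposed pairs from an independent sequence of coins for each of the other $n-1$ vertices. Each vertex is then first found at step $i$ with probability $pq^{i-1}$. So the process fails to produce $m$ vertices with probability at most
$$m\exp\big(-(n-1)pq^m\big).\tag{2}$$

Suppose $p\le\frac12$, and take $m=\lceil\frac14\log n\rceil$. If $p\le1/\log n$, then $q^m\ge\frac12$ for large $n$. Otherwise $q^m\ge n^{-1/4}/2$. In both cases $(n-1)pq^m\ge\frac13\ln n$ for large $n$, and (2) tends to zero. The path found also serves as the ruler.

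Suppose $p>\frac12$. The preceding argument, applied to the complement, supplies the ruler. For the path take $m=\lceil\frac14\log^{(k)}n\rceil$. Then $q^m\ge n^{-1/2}$ for large $n$, and again (2) tends to zero.

*Separation.* For distinct $u,v$, the number of other vertices in $N(u)\triangle N(v)$ is binomial with mean $\mu=2(n-2)pq$. For large $n$ we have $\mu\ge(2+\eta)\ln n$. By the Chernoff bound [14], this number is at most $\sqrt\mu$ with probability at most
$$e^{-\mu}(e\sqrt\mu)^{\sqrt\mu}=e^{-(1-o(1))\mu}=o(n^{-2}).$$
So with high probability it exceeds $\sqrt\mu$ for all pairs.

The Chernoff bound also gives maximum degree $\Delta\le10np$ with high probability. If $p\le\frac12$, then $\mu\ge\Delta/20$ and $\mu\to\infty$. If $p>\frac12$, then $\mu\ge\sqrt n$ for large $n$. In either case $\sqrt\mu\ge\Delta^{1/4}$. ∎

*Proof of Theorem 1.* Part (a) is Lemma 11. The upper bound in (b) is Lemma 10 with $f(n)=n$.

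For the converse, take machines $M_1$ and $M_0$ that accept the property and its complement in space $O(n)$. The counting program $A_b$ guesses a root and sets $X_i$, and checks that all signatures are distinct. By Lemma 8, some guess passes.

The vertices are now linearly ordered, so they can serve as a tape of length $n$. A pair of vertex variables serves as the input head on the adjacency matrix. The program simulates $M_b$. Since $\mathcal R_k$ is calibrated, Theorem 3 applies. ∎

The same proof shows that every calibrated family of $\gamma$-separated graphs, for a fixed $\gamma>0$, has the power $\mathbf{NSPACE}(n)$. The hypercubes of dimension at least 3 are an example.

### 9.2 Worst-Case Families

*Proof of Theorem 2(a).* We first show that $\mathcal D_\Delta$ is calibrated. A member of diameter $D$ satisfies $n\le\Delta^{D+1}$. A longest shortest path is therefore an induced path with at least $\log n/\log\Delta\ge\log^{(k)}n$ vertices.

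For the ruler, let $s=\lceil\log n\rceil$, and note that $\Delta\le n^{1/4}$ for large $n$. Choose pairwise nonadjacent connected sets of sizes $1,2,\ldots,s$ in turn. After the first choice, let $Z$ consist of the vertices chosen so far and their neighbors, so that $|Z|\le s^2(\Delta+1)$.

Since $G$ is connected, $G-Z$ has at most $\Delta|Z|\le2s^2\sqrt n$ components. For large $n$, one of them has at least $s$ vertices. It contains a connected set of the next required size.

Now let a predicate be in $\mathbf{NSPACE}(n\log\Delta/\Delta)$. A counting program counts the input symbols, and guesses a root and sets $X_1,\ldots,X_4$. It stores $\lfloor\log(|B|+1)\rfloor$ bits of a track in each class $B$, as the binary digits of $|Y\cap B|$ for a work set $Y$. It reads these bits by counting, writes them by inserting or deleting vertices, and moves between classes by comparing signatures.

With a constant number of tracks, the program simulates a machine for the predicate or for its complement, blocking if it runs out of space. No guess leads to a wrong acceptance, and by Lemma 9 some guess provides enough space. Theorem 3 gives the protocol.

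For the upper bound, use a tree consisting of a path with $\lceil n/(\Delta-1)\rceil$ vertices, each with at most $\Delta-2$ attached leaves. This tree belongs to $\mathcal D_\Delta$. Distribute the inputs in any fixed way. A configuration is described by the state of each path vertex and the number of its leaves in each state. This takes $O(n\log\Delta/\Delta)$ bits, and Lemma 10 applies. ∎

*Proof of Theorem 2(b).* The family is calibrated with $k=1$. A counting program can guess an induced path and use it as a tape, so Theorem 3 gives the lower bound.

For the upper bound, use the **broom**: a path with $\ell$ vertices and $n-\ell$ leaves attached to one end. Its configurations are described in $O(\ell+\log n)$ bits. ∎

## 10 Limits of the Characterizations

Let **edge parity** be the property that $|E|$ is odd, over a unary input alphabet. A counting program can decide it, so it is stably computable on every calibrated family.

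### 10.1 Nearly Complete Random Graphs

The upper end of the range in Theorem 1 has the form $1-n^{-o(1)}$. It cannot be moved to $1-n^{-\alpha}$.

**Theorem 12.** *Fix $\alpha>0$, and suppose that $q\le n^{-\alpha}$ and $n^2q\to\infty$. Any two-way protocol stably computes edge parity on $G(n,1-q)$ with probability at most $\frac12+o(1)$.*

Call a graph **$t$-dense** if its complement has no subgraph $K_{t,t}$. Let $G^S$ be obtained from $G$ by adding every missing edge that has both ends outside $S$.

**Lemma 13.** *For each protocol and each $t$ there is a constant $K$ with the following property. Every output stable configuration on a $t$-dense graph $G$ is also output stable on $G^S$, for some $S$ with $|S|\le K$.*

*Proof.* Otherwise there are $t$-dense graphs $G_j$ with output stable configurations $c_j$ such that no set of at most $j$ vertices works for $(G_j,c_j)$. We pass to subsequences freely, and may assume that all the $c_j$ have the same output.

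We maintain a finite set $S$ of named vertices, with the same states and the same induced edges in every $G_j$. Initially $S$ is empty. The *type* of a vertex outside $S$ is $(a,T)$, where $a$ is its state and $T$ is its set of non-neighbors in $S$.

On a subsequence, the number of vertices of each type either is constant or tends to infinity. In the latter case call the type *abundant*. By $t$-density, an abundant type has $|T|<t$. A type $(a,T)$ is *covered* if $(a,T')$ is abundant for some $T'\subseteq T$. If some vertices have uncovered types, add all of them to $S$ and repeat. Their number is constant along the subsequence.

We claim that this process stops. Consider the abundant types that are minimal under inclusion of $T$, for each state $a$. When $S$ grows, call an old minimal type *lost* if the same pair $(a,T)$ is no longer abundant. If none is lost, all remaining vertices are still covered, and the process stops.

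A new abundant type restricts to an old abundant type. So each new minimal type either is an old minimal type or strictly contains a lost one. Let $\mu_i$ be the number of minimal types with $|T|=i$. Whenever a type is lost, $(\mu_0,\ldots,\mu_{t-1})$ decreases lexicographically. This proves the claim.

Now fix an index $j\ge|S|$ in the final subsequence, and let $j'$ be much larger. Map $G_j^S$ into $G_{j'}$ by fixing $S$ and sending each other vertex, independently, to a random vertex of an abundant type that covers it.

By the Kővári–Sós–Turán theorem [16], the fraction of nonadjacent pairs between two sets in a $t$-dense graph tends to zero as both sets grow. So with positive probability the random images are distinct and pairwise adjacent. The map then preserves states and edges.

Every execution from $c_j$ on $G_j^S$ can thus be performed from $c_{j'}$ on $G_{j'}$, where no output ever changes. Hence $S$ works for $(G_j,c_j)$, a contradiction. ∎

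*Proof of Theorem 12.* Let $t=\lceil3/\alpha\rceil$. The complement of $G=G(n,1-q)$ contains $K_{t,t}$ with probability at most $n^{2t}q^{t^2}\le n^{-t}$.

Let $m$ be the number of missing edges, which is positive with high probability. Obtain $G'$ by adding a uniformly random missing edge $e$. The binomial variable $m$ has variance tending to infinity, so $m$ and $m-1$ are at total variation distance $o(1)$. The same is therefore true of $G$ and $G'$.

The expected number of pairs of missing edges that share a vertex is at most $n^3q^2=o((n^2q)^2)$. Also $m\ge n^2q/3$ with high probability. Thus, with high probability, every vertex meets only $o(m)$ missing edges.

Suppose the protocol is correct on $G$. Fix a reachable output stable configuration $c$, and a set $S$ from Lemma 13. Except on an event of probability $o(1)$, the edge $e$ avoids $S$, so that $G\subseteq G'\subseteq G^S$. Then $c$ is both reachable and output stable on $G'$, and the protocol is wrong on $G'$.

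The probabilities of being correct on $G$ and on $G'$ therefore sum to at most $1+o(1)$. They differ by $o(1)$, which proves the theorem. ∎

### 10.2 Short Paths

For the families $\mathcal P_\ell$, the logarithmic threshold for Theorem 3 is exact.

**Theorem 14.** *If $1\le\ell(n)=o(\log n)$, then no two-way protocol stably computes edge parity on $\mathcal P_\ell$.*

*Proof.* We use Rackoff's bound [13] in the following form. Consider a system with $h$ control states and a fixed number of counters, in which each transition removes at most two tokens and adds at most two. If a control state is reachable from a given configuration, it is reachable in $(2h)^{O(1)}$ steps.

Let $G$ consist of a path with $\ell$ or $\ell+1$ vertices, whose last vertex is joined to $2m$ further vertices. These form a complete graph minus a perfect matching. Let $c$ be a reachable output stable configuration. The *type* of a missing pair is the pair of its states. Choose a missing pair $e$ whose type occurs at least $m/|Q|^2$ times in $c$.

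Since $c$ is also reachable on $G+e$, a correct protocol must be able to change some output from $c$ on $G+e$. Describe executions on $G+e$ by a control state that records the states of the path and of the ends of $e$, together with $|Q|^2$ counters for the types of the other pairs. Add one control state, entered upon seeing a changed output. Rackoff's bound gives an execution that changes an output in $2^{O(\ell)}=n^{o(1)}$ steps.

For large $n$, this execution leaves untouched two other pairs with the type of $e$. Replace the two ends of $e$ by one vertex from each of these pairs, with the matching states. The replacements are adjacent to each other and to every other vertex that the ends of $e$ interact with. So the execution is valid on $G$, contradicting the stability of $c$. ∎

### 10.3 Observation

The last result adapts the pruning argument of Esparza, Raskin and Weil-Kennedy [10].

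**Theorem 15.** *No immediate observation protocol stably computes the parity of $n$ on $\mathcal P_\ell$, where $\ell=\lceil\log n\rceil$.*

*Proof.* Take an execution with unary input on a large broom, ending in an output stable configuration. Some set $B$ of more than $|Q|$ attached leaves ends in a common state. Leaves observe only the vertex to which they are attached, so a leaf can copy any step of another leaf in the same state.

Replace $B$ by $|B|-1$ leaves. For each state $a$ ever occupied in $B$, let one new leaf copy the first member of $B$ to reach $a$, up to that moment. It then waits in $a$, and afterwards copies the member that occupies $a$ last. Any remaining new leaves copy an arbitrary member of $B$.

Whenever a member of $B$ is observed in state $a$, the leaf assigned to $a$ can be observed instead. We obtain an execution on the broom with one leaf fewer, which is also in $\mathcal P_\ell$. It ends in a restriction of the original stable configuration, and so gives the same output. ∎

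## 11 Conclusions and Discussion

We have determined the power of population protocols on almost all interaction graphs, and on all connected graphs obeying a degree bound as large as $n^{1/\log^{(k)}n}$. On a typical graph, the agents' total memory is the only limit on what they can stably compute, and one-way transmission suffices to reach it.

As with the earlier results for bounded degree, our protocols are guaranteed to stabilize only on the stated family. Some such restriction is necessary, since a protocol that also works on complete graphs can compute only a semilinear predicate. Our results concern computability alone, and the protocols may be extremely slow.

Several questions remain open. Theorem 12 shows that the full power is lost when $1-p$ is polynomially small, but we have not shown that only semilinear predicates remain there. We have not characterized the predicates computable on $\mathcal D_\Delta$ for $\Delta=n^\alpha$. The exact power of the observation models, and of the models with delayed messages, is also undetermined on these families.

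## References

1. D. Alistarh, R. Gelashvili and J. Rybicki. Fast graphical population protocols. arXiv:2102.08808, 2021.
2. D. Angluin, J. Aspnes, M. Chan, M. J. Fischer, H. Jiang and R. Peralta. Stably computable properties of network graphs. *DCOSS*, 2005.
3. D. Angluin, J. Aspnes, Z. Diamadi, M. J. Fischer and R. Peralta. Computation in networks of passively mobile finite-state sensors. *Distributed Computing* 18, 2006.
4. D. Angluin, J. Aspnes, D. Eisenstat and E. Ruppert. The computational power of population protocols. *Distributed Computing* 20, 2007. arXiv:cs/0608084.
5. L. Babai, P. Erdős and S. M. Selkow. Random graph isomorphism. *SIAM Journal on Computing* 9, 1980.
6. M. Blondin, M. Cadilhac, B. Courchesne, L. Guillou, C. Mascle and I. Vialard. Population protocols over ordered agents. *ICALP*, 2026. arXiv:2605.09937.
7. O. Bournez and J. Lefèvre. Population protocols on graphs: a hierarchy. *UCNC*, 2013.
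8. P. Czerner, V. Fischer and R. Guttenberg. The expressive power of uniform population protocols with logarithmic space. *SAND*, 2025. arXiv:2408.10027.
9. P. Czerner, R. Guttenberg, M. Helfrich and J. Esparza. Decision power of weak asynchronous models of distributed computing. *PODC*, 2021. arXiv:2102.11630.
10. J. Esparza, M. Raskin and C. Weil-Kennedy. Parameterized analysis of immediate observation Petri nets. *Petri Nets*, 2019.
11. N. Immerman. Nondeterministic space is closed under complementation. *SIAM Journal on Computing* 17, 1988. R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. *Acta Informatica* 26, 1988.
12. R. J. Lipton. The reachability problem requires exponential space. Yale University Technical Report 62, 1976.
13. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.
14. N. Alon and J. H. Spencer. *The Probabilistic Method*. Wiley, fourth edition, 2016.
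15. B. Bollobás. *Random Graphs*. Cambridge University Press, second edition, 2001.
16. T. Kővári, V. T. Sós and P. Turán. On a problem of K. Zarankiewicz. *Colloquium Mathematicum* 3, 1954.
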